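\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem \ref{main}}
\newtheorem*{coroA}{Corollary \ref{equality}}
\newtheorem*{theoB}{Theorem \ref{suspension}}
\newtheorem*{propA}{Proposition \ref{realize}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\GL}{GL_n(K)}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Degenerations and exterior shifting of joins]{Degenerations of face ideals and exterior algebraic shifting of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai proved that the exterior algebraic shifting of a join satisfies
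$m_{\preceq S}(\Delta(\sigma*\tau))\ge m_{\preceq S}(\Delta(\sigma'*\tau))$
when $\sigma'$ is a partial shift $\Delta_\varphi(\sigma)$ of $\sigma$.
We find the exact range of these inequalities. For complexes $\sigma,\sigma'$ with equal $f$-vectors, they hold for all $S$ and $\tau$ if and only if the exterior face ideal of $\sigma'$ lies in the orbit closure of that of $\sigma$. They are all equalities if and only if $\sigma$ and $\sigma'$ are isomorphic. A single polytopal sphere $\tau$ decides both questions for all complexes on $n$ vertices. We also show that Kalai's identity $\Delta(\sigma*\tau)=\Delta(\Delta(\sigma)*\Delta(\tau))$ holds for all $\tau$ only when $\sigma$ is a simplex, and that Nevo's topological invariance conjecture for suspensions is true in dimension one and false in every higher dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Kalai's exterior algebraic shifting replaces a simplicial complex $\sigma$ by a shifted complex $\Delta(\sigma)$ with the same $f$-vector and Betti numbers. This paper asks how much of $\sigma$ is retained by the shifting of a join
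$\sigma*\tau=\{S\cup R: S\in\sigma,\ R\in\tau\}$.

We begin with the earlier work. Kalai \cite[Problem 12]{K} proposed the identity
\begin{equation}\label{kalai}
\Delta(\sigma*\tau)=\Delta(\Delta(\sigma)*\Delta(\tau)),
\end{equation}
according to which only $\Delta(\sigma)$ would be retained. Nevo \cite{N} showed that it fails for the suspension $\Sigma(\sigma)$, the join with two points, when $\sigma$ is a pair of disjoint edges. He conjectured an inequality in its place, and Murai \cite{M} proved a stronger one.

To state it, order the $d$-subsets of $[n]=\{1,\dots,n\}$ by putting $R\prec S$ when the least element of their symmetric difference lies in $R$. Let $m_{\preceq S}(\sigma)$ count the faces $R\in\sigma$ with $|R|=|S|$ and $R\preceq S$. We write $\sigma\dom\sigma'$ if $\sigma$ and $\sigma'$ have the same $f$-vector and
$$m_{\preceq S}(\sigma)\ge m_{\preceq S}(\sigma')\quad\text{for all }S.$$
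This is a partial order. Let $J_\sigma$ be the exterior face ideal of $\sigma$ over an algebraically closed field $K$. For $\varphi\in\GL$, the partial shift $\Delta_\varphi(\sigma)$ is the complex whose face ideal is the initial ideal $\init(\varphi(J_\sigma))$. Murai's main results \cite[Theorem 3.1 and Corollary 3.2]{M} are
\begin{equation}\label{murai}
\Delta(\sigma)\dom\Delta(\Delta_\varphi(\sigma))
\quad\text{and}\quad
\Delta(\sigma*\tau)\dom\Delta(\Delta(\sigma)*\Delta(\tau)).
\end{equation}
More recently Della Vecchia, Joswig and Lenzen \cite{DJL} studied partial shifts by means of the Bruhat decomposition. We know of no earlier converse to (\ref{murai}), and of no earlier description of its equality cases.

Say that $\sigma$ \emph{degenerates to} $\sigma'$ if the two complexes have the same $f$-vector and $J_{\sigma'}$ lies in the Zariski closure of the $\GL$-orbit of $J_\sigma$. A \emph{polytopal sphere} is the boundary complex of a simplicial polytope. Our main result is the following.

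\begin{theoA}
For every $n$ there is a polytopal sphere $\pi_n$ such that, for all simplicial complexes $\sigma$ and $\sigma'$ on $[n]$, the following are equivalent.
\begin{itemize}
\item[(i)] $\sigma$ degenerates to $\sigma'$;
\item[(ii)] $\Delta(\sigma*\tau)\dom\Delta(\sigma'*\tau)$ for every simplicial complex $\tau$;
\item[(iii)] $\Delta(\sigma*\pi_n)\dom\Delta(\sigma'*\pi_n)$.
\end{itemize}
Moreover, $\Delta(\sigma*\pi_n)=\Delta(\sigma'*\pi_n)$ if and only if $\sigma$ and $\sigma'$ are isomorphic.
\end{theoA}

Since $\sigma$ degenerates to each $\Delta_\varphi(\sigma)$, the implication (i)$\Rightarrow$(ii) contains (\ref{murai}). It is proved by the semicontinuity argument of Conca \cite{C} and Murai. The new content is the converse and the last assertion, which says that one shifted join retains all of $\sigma$. We can also say when each factor may be shifted without loss.

\begin{coroA}
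For all simplicial complexes $\sigma$ and $\tau$,
$$\Delta(\sigma*\tau)\dom\Delta(\Delta(\sigma)*\tau)\dom\Delta(\Delta(\sigma)*\Delta(\tau)).$$
Fix $\sigma$, and let $\tau$ range over all complexes, or only over polytopal spheres.
\begin{itemize}
\item[(a)] The first relation is always an equality if and only if $\sigma$ is isomorphic to a shifted complex.
\item[(b)] The second is always an equality if and only if $\sigma$ is a simplex.
\end{itemize}
In particular, {\rm(\ref{kalai})} holds for all $\tau$ if and only if $\sigma$ is a simplex.
\end{coroA}

Nevo also conjectured (see \cite[\S 6]{N} and \cite[Chapter 2]{N2}) that the validity of
\begin{equation}\label{nevo}
\Delta(\Sigma(\sigma))=\Delta(\Sigma(\Delta(\sigma)))
\end{equation}
depends only on the topological space triangulated by $\sigma$. We decide this in each dimension.

\begin{theoB}
{\rm(a)} A complex of dimension at most one satisfies {\rm(\ref{nevo})} if and only if at most one of its connected components contains an edge.

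{\rm(b)} For every $d\ge2$, some $d$-dimensional complex satisfies {\rm(\ref{nevo})} and has a subdivision which does not.
\end{theoB}

The proof of Theorem \ref{main} uses systems of linear equations which we call \emph{tests}. A test $t$ assigns a number $t(\sigma)$ to each complex on $[n]$, and these numbers detect orbit closures. The main step is to read them off a shifted join. Let $q_{r,D}(\sigma)$ be the number of $D$-element faces of $\Delta(\sigma)$ disjoint from $[r]$.

\begin{propA}
Given tests $t_1,\dots,t_k$, there are a polytopal sphere $\pi$, a complex $\beta$ and integers $r,D_1,\dots,D_k$ such that
$$q_{r,D_j}(\sigma*\pi)=t_j(\sigma)+|\{F\in\sigma*\beta:|F|=D_j\}|$$
for all $j$ and all simplicial complexes $\sigma$ on $[n]$.
\end{propA}

Section 1 collects facts on shifting and degenerations. Section 2 introduces tests and proves Proposition \ref{realize}. Joins are treated in \S 3 and suspensions in \S 4. A closing remark shows that Murai's join inequality is false for symmetric shifting.

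\section{Degenerations in the exterior algebra}

Shifting is unchanged by field extension, so nothing is lost by fixing an algebraically closed field $K$, of any characteristic. For a finite set $Y$, let $K^Y$ have basis $e_y$ ($y\in Y$). Put $V=K^{[n]}$ and $E=\bigwedge V$. Given vectors $f_i$ and a set $S=\{s_1<\dots<s_d\}$, write $f_S=f_{s_1}\wedge\dots\wedge f_{s_d}$. We often omit the sign $\wedge$. ``Generic'' means lying in a suitable nonempty Zariski open set.

A complex on $Y$ is understood to contain every singleton of $Y$, and the factors of a join have disjoint vertex sets. For $\sigma$ on $[n]$, put $J_\sigma=(e_S:S\notin\sigma)$ and $K\{\sigma\}=E/J_\sigma$. The initial monomial of a homogeneous element of $E$ is its $\prec$-largest monomial, and $\Delta(\sigma)$ is $\Delta_\varphi(\sigma)$ for generic $\varphi$.

We use the following standard facts \cite{K,N}. The complex $\Delta(\sigma)$ is \emph{shifted}: replacing a vertex of a face by a smaller vertex outside it gives a face. It has the $f$-vector and Betti numbers of $\sigma$, and depends only on the isomorphism class of $\sigma$. The operator $\Delta$ fixes shifted complexes, and it commutes with forming a cone if the apex is labelled first.

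\begin{lemma}\label{ranks}
Let $\sigma$ be a complex on $[n]$ and $f_1,\dots,f_n$ a basis of $V$. The span of $\{f_R:|R|=|S|,\ R\preceq S\}$ in $K\{\sigma\}$ has dimension at most $m_{\preceq S}(\Delta(\sigma))$, with equality for a generic basis.
\end{lemma}

\begin{proof}
Let $\varphi(f_i)=e_i$. Then $R\in\Delta_\varphi(\sigma)$ exactly when $f_R$ is not a combination in $K\{\sigma\}$ of the preceding monomials. So the dimension is $m_{\preceq S}(\Delta_\varphi(\sigma))$. It is the rank of a matrix depending polynomially on the basis, hence is largest for a generic basis.
\end{proof}

The $D$-sets meeting $[r]$ form an initial segment for $\prec$. So do the $D$-sets which meet $[r]$ or contain $\{r+1,r+2\}$. Let $p_{r,D}(\sigma)$ count the $D$-element faces of $\Delta(\sigma)$ outside this second segment. For generic $f_i$, Lemma \ref{ranks} gives
\begin{align}
q_{r,D}(\sigma)&=\dim\big(K\{\sigma\}/(f_1,\dots,f_r)\big)_D,\label{q}\\
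p_{r,D}(\sigma)&=\dim\big(K\{\sigma\}/(f_1,\dots,f_r,f_{r+1}f_{r+2})\big)_D.\label{p}
\end{align}
Note that $\Delta(\sigma)\dom\Delta(\sigma')$ implies $q_{r,D}(\sigma)\le q_{r,D}(\sigma')$.

The graded subspaces of $E$ with the Hilbert function of $J_\sigma$ form a product of Grassmannians $\mathcal G$, and orbit closures are taken in $\mathcal G$. An initial ideal is a limit of translates by diagonal matrices \cite[Lemmas 2.2 and 2.3]{M}. Hence $\sigma$ degenerates to every $\Delta_\varphi(\sigma)$, and in particular to $\Delta(\sigma)$.

\begin{lemma}\label{semi}
If $\sigma$ degenerates to $\sigma'$, then $\Delta(\sigma*\tau)\dom\Delta(\sigma'*\tau)$ for every $\tau$.
\end{lemma}

\begin{proof}
Let $\tau$ be a complex on $Y$. Fix $S$ and a basis $(f_i)$ of $V\oplus K^Y$ which is generic for $\sigma'*\tau$. For $J\in\mathcal G$, let $\rho(J)$ be the dimension of the span of $\{f_R:|R|=|S|,\ R\preceq S\}$ in $(E/J)\otimes K\{\tau\}$. This is the rank of a map of vector bundles on $\mathcal G$. Thus $\{J:\rho(J)\ge\rho(J_{\sigma'})\}$ is an open neighbourhood of $J_{\sigma'}$, and it contains some $\varphi(J_\sigma)$. Lemma \ref{ranks}, applied to the image of our basis under $\varphi^{-1}\oplus\mathrm{id}$, gives
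$$m_{\preceq S}(\Delta(\sigma*\tau))\ge\rho(\varphi(J_\sigma))\ge\rho(J_{\sigma'})=m_{\preceq S}(\Delta(\sigma'*\tau)).\qedhere$$
\end{proof}

The next lemma is an exterior counterpart of the fact that a Stanley--Reisner ring determines its complex \cite{BG}.

\begin{lemma}\label{anti}
If $\sigma$ and $\sigma'$ degenerate to each other, then they are isomorphic.
\end{lemma}

\begin{proof}
The two orbits have the same closure and are open and dense in it. So $J_{\sigma'}=\varphi(J_\sigma)$ for some $\varphi$. Let $T$ be the diagonal torus. Both $T$ and $\varphi T\varphi^{-1}$ are maximal tori of the stabilizer of $J_{\sigma'}$. Maximal tori of a linear algebraic group are conjugate, so $\psi\varphi$ normalizes $T$ for some $\psi$ in this stabilizer. Then $\psi\varphi$ is a permutation matrix times a diagonal matrix, and it carries $J_\sigma$ to $J_{\sigma'}$.
\end{proof}

\section{Proof of Proposition \ref{realize}}

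Throughout this section $n\ge1$ is fixed.

\begin{definition}
A \emph{test} $t$ consists of unknowns $u_1,\dots,u_p$, with degrees $d_1,\dots,d_p\in\{0,\dots,n\}$, and finitely many homogeneous linear equations with integer coefficients in the symbols $u_\nu(e_T)$, where $T\subset[n]$ and $|T|=d_\nu$. For a proper graded ideal $J\subset E$, a \emph{solution} is a tuple of linear functionals $u_\nu:\bigwedge^{d_\nu}V\to K$ which vanish on $J_{d_\nu}$ and satisfy the equations. Let $t(J)$ be the dimension of the space of solutions, and put
$$t(\sigma)=\min\{t(\varphi(J_\sigma)):\varphi\in\GL\}.$$
\end{definition}

The minimum is attained for generic $\varphi$. An unknown of degree $0$ is simply a scalar.

We first show that tests detect orbit closures. Evaluating a polynomial by a linear system, as we do below, is the idea behind Valiant's universality of the determinant \cite{V}. For related questions on ranks and orbits of matrix tuples, see \cite{DKMV}.

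\begin{lemma}\label{separate}
Let $\sigma$ and $\sigma'$ be complexes on $[n]$ with the same $f$-vector. If $\sigma$ does not degenerate to $\sigma'$, then some test $t$ satisfies $t(\sigma)>0=t(\sigma')$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\mathcal G$ be the open set of those $J$ for which $\{e_S:S\in\sigma'\}$ is a basis of $E/J$. It is an affine space with origin $J_{\sigma'}$ and coordinates $a_{RS}$ defined by
$$e_R\equiv\sum_{S\in\sigma',\ |S|=|R|}a_{RS}\,e_S\pmod J\qquad(R\notin\sigma').$$
By hypothesis there is a polynomial $P(a)$ with $P(0)=1$ which vanishes at all points $\varphi(J_\sigma)\in\mathcal U$. If there are no such points, take $P=1$. Otherwise their coordinates are rational functions of $\varphi$ over the prime field, so our requirements on the coefficients of $P$ are linear equations over the prime field. In either case we may take the coefficients to be integers.

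The test has two independent parts. In the first, take for each $d$ an unknown $u$ of degree $d$, with the equations $u(e_S)=0$ for all $d$-sets $S\in\sigma'$. This part has a nonzero solution exactly when $J\notin\mathcal U$.

The second part starts with a scalar unknown $y_0$. Given a scalar unknown $y$ and a coordinate $a_{RS}$, we may add a scalar unknown $y'$ and an unknown $u$ of degree $|S|$, with the equations
$$u(e_S)=y,\qquad u(e_R)=y',\qquad u(e_{S'})=0\quad(S'\in\sigma'\setminus\{S\},\ |S'|=|S|).$$
For $J\in\mathcal U$ and any value of $y$, they have exactly one solution $(u,y')$, and $y'=a_{RS}y$. By repeating this step we obtain, for each monomial $\mu$ of $P=\sum c_\mu\mu$, an unknown $y_\mu$ which is forced to equal $\mu(a)y_0$. Finally add the equation $\sum c_\mu y_\mu=0$. For $J\in\mathcal U$, this part has a nonzero solution exactly when $P$ vanishes at $J$.

Hence $t(\varphi(J_\sigma))>0$ for all $\varphi$, while $t(J_{\sigma'})=0$.
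\end{proof}

A family $\cP$ of subsets of a finite set $Y$ is \emph{convex} if $G\subset H\subset F$ with $G,F\in\cP$ implies $H\in\cP$. It defines a graded $\bigwedge K^Y$-module $M(\cP)$ with basis $\{e_F:F\in\cP\}$, in which one multiplies as in $\bigwedge K^Y$ and discards the monomials outside $\cP$. For $\ell_0,\dots,\ell_n\in K^Y$ and a complex $\sigma$ on $[n]$, define the ideal
$$I_\sigma=(\ell_0)+(\ell_S:S\subset[n],\ S\notin\sigma).$$

The next construction carries the equations of a test along chains of adjacent simplices. Encoding a linear system in a boundary matrix is a known device; see for instance \cite{DKPZ}. What we need in addition is that all unknowns see the same translate of $J_\sigma$.

\begin{lemma}\label{convex}
Let $t$ be a test. For every sufficiently large $D$ there is a convex family $\cP$, whose members have between $D-n$ and $D$ elements, such that
$$\dim\big(M(\cP)/I_\sigma M(\cP)\big)_D=t(\sigma)$$
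for all complexes $\sigma$ on $[n]$ and generic $\ell_0,\dots,\ell_n$.
\end{lemma}

\begin{proof}
Adding a scalar unknown $y$ with an equation $y=u_\nu(e_T)$ does not change the values of $t$. Using such copies, we may assume that every equation is a sum of terms $\pm u_\nu(e_T)$. Let $s$ be the total number of terms, and let $D\ge n+s+2$.

\emph{The family.} Take pairwise disjoint sets: $X=\{x_0,\dots,x_n\}$, a set $G_\nu$ of size $D-d_\nu$ for each unknown, and a set $H_\epsilon$ of size $D-1$ for each equation $\epsilon$. The \emph{block} of $u_\nu$ is
$$\{G_\nu\cup X':X'\subset X,\ |X'|\le d_\nu\}.$$

For each term $\pm u_\nu(e_T)$ of each equation $\epsilon$ we build a \emph{path}. List $F_0=G_\nu\cup\{x_i:i\in T\}$ as $(v_1,\dots,v_D)$ with $v_1\in G_\nu$, using a different $v_1$ for each term. List $H_\epsilon$ as $(h_2,\dots,h_D)$, in an order to be chosen below for this term. Take new vertices $w_1,\dots,w_D$, used only in this path. One vertex at a time, replace $v_i$ by $w_i$ for $i=1,\dots,D$, and then $w_i$ by $h_i$ for $i=2,\dots,D$. This gives ordered $D$-sets $F_0,F_1,\dots,F_{2D-1}$, the last being $(w_1,h_2,\dots,h_D)$. Call the sets $F_{i-1}\cap F_i$ and the sets $H_\epsilon$ \emph{ridges}. Let $\cP$ consist of the members of all blocks and paths, together with all ridges.

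We record three incidence properties.
\begin{itemize}
\item[(A)] A member of $\cP$ containing $G_\nu$ lies in the block of $u_\nu$.
\item[(B)] The $D$-sets of $\cP$ containing $H_\epsilon$ are the last sets of the paths of the terms of $\epsilon$.
\item[(C)] The $D$-sets of $\cP$ containing $F_{i-1}\cap F_i$ are $F_{i-1}$ and $F_i$.
\end{itemize}
Property (A) holds because a path drops $v_1\in G_\nu$ at its first step, and (B) is clear. For (C), consecutive steps of a path alter different positions, since $D\ge3$, and a dropped vertex never returns. So $|F_i\cap F_j|\le D-2$ when $|i-j|\ge2$, which proves (C) within one path. For $i\ge2$ the ridge contains $w_1$, which occurs nowhere outside this path. For $i=1$ it contains the nonempty set $G_\nu\setminus\{v_1\}$. No other block and no path from another block meets this set, and every other path from the same block drops one of its elements at the first step. A $D$-set of the block itself contains $v_1$, so it contains the ridge only if it is $F_0$. This proves (C).

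If $G\subset F$ are members of $\cP$ with $|F\setminus G|\ge2$, then $G$ lies in a block. By (A), $F$ lies in the same block, and so does every set between them. Hence $\cP$ is convex.

\emph{The dimension.} After rescaling the $e_y$, we may assume that $\ell_0=\sum_y e_y$ and that $\ell_1,\dots,\ell_n$ are generic. We count the linear functionals $c$ on $M(\cP)_D$ which vanish on $(I_\sigma e_G)_D$ for every $G\in\cP$.

First let $G$ run through the block of $u_\nu$. Put $c_\nu(z)=c(z\wedge e_{G_\nu})$ for $z\in\bigwedge^{d_\nu}K^X$, and let $\bar\ell_i$ be the projection of $\ell_i$ to $K^X$. By (A), the conditions say that $c_\nu$ vanishes on the degree $d_\nu$ part of the ideal generated by $\bar\ell_0$ and the $\bar\ell_S$ with $S\notin\sigma$. Identify $K^X/K\bar\ell_0$ with $V$ by $e_{x_i}\mapsto e_i$ for $i\in[n]$. The images of $\bar\ell_1,\dots,\bar\ell_n$ are then $\varphi(e_1),\dots,\varphi(e_n)$ for a generic $\varphi\in\GL$, which does not depend on $\nu$. So the conditions say precisely that $c_\nu$ comes from a functional $u_\nu$ on $\bigwedge^{d_\nu}V$ vanishing on $\varphi(J_\sigma)_{d_\nu}$.

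Now let $G$ be a ridge. Non-faces of $\sigma$ have at least two elements, so the only condition is $c(\ell_0\wedge e_G)=0$. By (C), along a path these conditions say that the values of $c$ on the ordered products for $F_{i-1}$ and $F_i$ are opposite. They determine $c$ on $F_1,\dots,F_{2D-1}$ from its value on $F_0$ and impose nothing else. In particular
$$c(e_{w_1}\wedge e_{H_\epsilon})=\pm u_\nu(e_T),$$
with a sign which does not depend on $c$ or $\sigma$. Exchanging $h_2$ and $h_3$ reverses this sign, and we choose the order so that it is the sign of the given term. By (B), the condition at $H_\epsilon$ is then the equation $\epsilon$.

Thus the space of admissible $c$ is isomorphic to the space of solutions of $t$ for $\varphi(J_\sigma)$, which has dimension $t(\sigma)$.
\end{proof}

\begin{proposition}\label{realize}
Given tests $t_1,\dots,t_k$, there are a polytopal sphere $\pi$, a complex $\beta$ and integers $r,D_1,\dots,D_k$ such that
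$$q_{r,D_j}(\sigma*\pi)=t_j(\sigma)+|\{F\in\sigma*\beta:|F|=D_j\}|$$
for all $j$ and all simplicial complexes $\sigma$ on $[n]$.
\end{proposition}

\begin{proof}
We first obtain the formula for a complex $\tau$ which need not be a sphere. Apply Lemma \ref{convex} to each $t_j$, with degrees satisfying $D_{j+1}>D_j+n$, to get families $\cP_j$ on disjoint vertex sets. Their union $\cP$ is convex, $M(\cP)=\bigoplus_jM(\cP_j)$, and only the $j$th summand can be nonzero in degree $D_j$.

Let $\alpha$ be the complex generated by $\cP$. By convexity, $\beta=\alpha\setminus\cP$ is a subcomplex. Let $Z$ be a set of $n+1$ new vertices and $2^Z$ the simplex on it. Put
$$\tau=\alpha\cup(\beta*2^Z),$$
and let $Y$ be its vertex set. A generic $(n+1)$-dimensional subspace of $V\oplus K^Y$ has a basis $\ell_0,\ e_1-\ell_1,\dots,e_n-\ell_n$ with generic $\ell_i\in K^Y$. Substituting $\ell_i$ for $e_i$ in (\ref{q}) gives
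$$q_{n+1,D}(\sigma*\tau)=\dim\big(K\{\tau\}/I_\sigma K\{\tau\}\big)_D.$$
The faces of $\tau$ outside $\beta*2^Z$ are the members of $\cP$, so there is an exact sequence
$$0\longrightarrow M(\cP)\longrightarrow K\{\tau\}\longrightarrow K\{\beta*2^Z\}\longrightarrow0.$$
Let $L$ be the exterior algebra on $\ell_0,\dots,\ell_n$. The projections of the $\ell_i$ to $K^Z$ form a basis, so we may use the $\ell_i$ as variables in place of the $e_z$ with $z\in Z$. Hence $K\{\beta*2^Z\}\cong L\otimes K\{\beta\}$ is free over $L$, and the sequence splits as a sequence of graded $L$-modules. The generators of $I_\sigma$ lie in $L$, and the quotient of $L$ by them is $K\{\sigma\}$. Therefore
$$K\{\tau\}/I_\sigma K\{\tau\}\cong M(\cP)/I_\sigma M(\cP)\ \oplus\ K\{\sigma*\beta\}$$
as graded vector spaces. This is the required formula for $\tau$, with $r=n+1$.

It remains to pass to a sphere. Start with the boundary of the simplex on $Y$ and one more vertex. Perform a stellar subdivision at each minimal non-face of $\tau$ in turn. None of these sets contains another, so each is still a face when its turn comes. The result is a polytopal sphere whose faces contained in $Y$ are exactly the faces of $\tau$. (This embedding is well known; compare \cite{BM}.)

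If $v$ is a vertex of a simplicial polytope $P$, its one-point suspension is the convex hull of $P\times\{0\}$ and the two points $(v,\pm1)$. This is again a simplicial polytope, and its minimal non-faces are those of $P$ with $v$ replaced by both new vertices. Repeat this operation until each vertex outside $Y$ has been replaced by more than $D_k$ vertices. We obtain a polytopal sphere $\pi$ on a set $Y\sqcup Y'$ which has the same minimal non-faces of size at most $D_k$ as $\tau$. So $K\{\sigma*\pi\}$ agrees with $K\{\sigma*\tau\}\otimes\bigwedge K^{Y'}$ in degrees up to $D_k$. Using $|Y'|$ of the generic linear forms in (\ref{q}) to eliminate the variables in $Y'$, we get
$$q_{n+1+|Y'|,D_j}(\sigma*\pi)=q_{n+1,D_j}(\sigma*\tau).$$
Take $r=n+1+|Y'|$.
\end{proof}

\section{Exterior shifting of joins}

\begin{theorem}\label{main}
For every $n$ there is a polytopal sphere $\pi_n$ such that, for all simplicial complexes $\sigma$ and $\sigma'$ on $[n]$, the following are equivalent.
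\begin{itemize}
\item[(i)] $\sigma$ degenerates to $\sigma'$;
\item[(ii)] $\Delta(\sigma*\tau)\dom\Delta(\sigma'*\tau)$ for every simplicial complex $\tau$;
\item[(iii)] $\Delta(\sigma*\pi_n)\dom\Delta(\sigma'*\pi_n)$.
\end{itemize}
Moreover, $\Delta(\sigma*\pi_n)=\Delta(\sigma'*\pi_n)$ if and only if $\sigma$ and $\sigma'$ are isomorphic.
\end{theorem}

\begin{proof}
Only finitely many ordered pairs of complexes on $[n]$ satisfy the hypotheses of Lemma \ref{separate}. Choose a test for each of them, and let $\pi_n$ be the sphere which Proposition \ref{realize} gives for these tests. (If there is no such pair, any polytopal sphere will do.)

Lemma \ref{semi} is (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). The $f$-polynomial of a join is the product of those of its factors, so $\sigma$ and $\sigma'$ have the same $f$-vector, and so do $\sigma*\beta$ and $\sigma'*\beta$. Also $q_{r,D_j}(\sigma*\pi_n)\le q_{r,D_j}(\sigma'*\pi_n)$ for all $j$. Proposition \ref{realize} gives $t_j(\sigma)\le t_j(\sigma')$ for all $j$. If (i) failed, the test chosen for $(\sigma,\sigma')$ would violate this inequality. Hence (i) holds.

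If $\Delta(\sigma*\pi_n)=\Delta(\sigma'*\pi_n)$, then $\sigma$ and $\sigma'$ degenerate to each other, and Lemma \ref{anti} shows that they are isomorphic. The converse holds because $\Delta$ is an isomorphism invariant.
\end{proof}

The sphere $\pi_n$ may depend on the characteristic of $K$, and we make no claim about its size.

\begin{cor}\label{equality}
For all simplicial complexes $\sigma$ and $\tau$,
$$\Delta(\sigma*\tau)\dom\Delta(\Delta(\sigma)*\tau)\dom\Delta(\Delta(\sigma)*\Delta(\tau)).$$
Fix $\sigma$, and let $\tau$ range over all complexes, or only over polytopal spheres.
\begin{itemize}
\item[(a)] The first relation is always an equality if and only if $\sigma$ is isomorphic to a shifted complex.
\item[(b)] The second is always an equality if and only if $\sigma$ is a simplex.
\end{itemize}
In particular, {\rm(\ref{kalai})} holds for all $\tau$ if and only if $\sigma$ is a simplex.
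\end{cor}

\begin{proof}
The two relations and (a) follow from Theorem \ref{main}. If $\sigma$ is a simplex, both are equalities, because $\Delta$ commutes with cones and fixes shifted complexes. The last sentence follows from (a) and (b), since $\dom$ is a partial order.

It remains to take a complex $\sigma=\Delta(\sigma)$ on $[n]$ with a non-face $F$, and to find a polytopal sphere $\tau$ with $\Delta(\sigma*\tau)\ne\Delta(\sigma*\Delta(\tau))$. Put $D=|F|+1$, and choose $N>D$ so large that
\begin{equation}\label{large}
\left(\binom n2+1\right)\binom N{D-2}\le\binom{N-1}{D-1}.
\end{equation}
Let $s=\binom{N-1}D$, and let $\tau$ be the join of $s$ copies of the boundary of a simplex with $D$ vertices. It is a polytopal sphere on $sD\ge N-1$ vertices, and its minimal non-faces are $s$ disjoint $D$-sets.

Dividing by generic linear forms sends the basis vectors $e_y$ to generic vectors of the quotient space. So the generators of $J_\tau$ become independently chosen generic decomposable $D$-vectors. Since decomposable vectors span an exterior power, a generic one lies outside any given proper subspace. In particular, $s$ of them span $\bigwedge^DK^{N-1}$. By (\ref{q}), all $D$-subsets of the last $N-1$ vertices are non-faces of $\Delta(\tau)$. Comparing $f$-vectors, we see that $\Delta(\tau)$ has no other non-faces of size at most $D$.

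Put $r=n+sD-N$. We compute $p_{r,D}$ from (\ref{p}), working in the $N$-dimensional quotient $U$ of $K^{n+sD}$ by $f_1,\dots,f_r$. Let $g,h\in U$ be the images of $f_{r+1},f_{r+2}$. Let $Q\subset\bigwedge^DU$ be the degree $D$ part of the ideal generated by $gh$ and the image of $J_\sigma$. As $J_\sigma$ lies in the ideal generated by $\bigwedge^2V$, inequality (\ref{large}) gives $\dim Q+s\le\binom ND$. The generators of $J_\tau$ are generic with respect to $Q$, so
$$p_{r,D}(\sigma*\tau)=\binom ND-\dim Q-s.$$
On the other hand, the image of $J_{\Delta(\tau)}$ in degree $D$ is $\bigwedge^DU'$ for a generic hyperplane $U'\subset U$. This space has dimension $s$, so
$$p_{r,D}(\sigma*\Delta(\tau))=\binom ND-\dim Q-s+\dim\Big(Q\cap\textstyle\bigwedge^DU'\Big).$$
Let $\partial$ be contraction with a functional whose kernel is $U'$, and let $u$ be the image of $e_F$. Then
$$z=\partial(u\wedge gh)=\partial(u)\wedge gh\pm u\wedge\partial(gh)$$
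lies in $Q$. It lies in $\bigwedge^DU'$ because $\partial z=0$. It is nonzero because $u\wedge gh$ is a product of $D+1\le N$ independent vectors, not all in $U'$. Hence $p_{r,D}(\sigma*\Delta(\tau))>p_{r,D}(\sigma*\tau)$.
\end{proof}

\section{Exterior shifting of suspensions}

Corollary \ref{equality}(b), with two points as the fixed factor, gives a polytopal sphere which violates (\ref{nevo}). The boundary of a simplex of the same dimension is shifted and satisfies (\ref{nevo}). So topological invariance fails even for spheres. We now locate the dimension in which it first fails.

\begin{theorem}\label{suspension}
{\rm(a)} A complex of dimension at most one satisfies {\rm(\ref{nevo})} if and only if at most one of its connected components contains an edge.

{\rm(b)} For every $d\ge2$, some $d$-dimensional complex satisfies {\rm(\ref{nevo})} and has a subdivision which does not.
\end{theorem}

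\begin{proof}
Let $a,b$ be the basis vectors of the two suspension points.

(a) Let $\sigma$ be a graph on $[n]$ in which $c$ components contain an edge. If $c=0$ then $\sigma$ is shifted, so assume $c\ge1$. Put $A=K\{\sigma\}$. Take a generic basis $f_1,\dots,f_{n+2}$ of $V\oplus Ka\oplus Kb$, and let $g,h$ be the $V$-components of $f_1,f_2$. Subtracting multiples of $f_1,f_2$ from the later vectors does not change the spans in Lemma \ref{ranks}. So we may take $f_3,\dots,f_{n+2}$ to be a generic basis of $V$, chosen independently of $g,h$. The product $ab$ is a nonzero multiple of
$$\omega=(f_1-g)(f_2-h)=gh+f_2g-f_1h+f_1f_2,$$
and therefore
$$K\{\Sigma(\sigma)\}=(A\oplus f_2A\oplus f_1A\oplus f_1f_2A)/\omega A.$$
In each degree the four summands are listed in decreasing order for $\prec$. The first nonzero components of the elements $\omega x$, for $x\in A$, span the subspaces
$$B_1=ghA,\quad B_2=g(0:gh),\quad B_3=h(0:g),\quad B_4=(0:g)\cap(0:h)$$
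of the four copies of $A$. Call a monomial in $f_3,\dots,f_{n+2}$ \emph{standard} for $A/B_i$ if it is not a combination of smaller ones there. The faces of $\Delta(\Sigma(\sigma))$ are then given by the standard monomials of $A/B_1,\dots,A/B_4$, multiplied by $1$, $f_2$, $f_1$ and $f_1f_2$ respectively.

We have $B_1=Kgh$ and $B_2=gA_1$. The degree one part of $(0:g)$ is spanned by the restrictions of $g$ to the components of $\sigma$. Hence $B_3\subset A_2$ has dimension $c$, and $B_4$ is spanned by $A_2$ and the isolated vertices. In particular, $\Delta(\Sigma(\sigma))$ has $\dim A_2-c$ triangles which contain $1$ but not $2$. The shifted graph $\Delta(\sigma)$ has just one component with an edge, so (\ref{nevo}) forces $c=1$.

Conversely, let $c=1$. Then $B_1=B_3=Kgh$. Since decomposable vectors span $A_2$, dividing by the generic product $gh$ removes the last edge of $\Delta(\sigma)$. The generic basis $g,f_3,\dots,f_{n+1}$ of $V$ shows that the standard monomials of $A_2/B_2$ correspond to the edges of $\Delta(\sigma)$ which avoid $1$. Those of $A/B_4$ depend only on $n$ and the number of isolated vertices, which is the reduced Betti number $\tilde\beta_0(\sigma)=\tilde\beta_0(\Delta(\sigma))$. So for graphs with $c=1$, the complex $\Delta(\Sigma(\sigma))$ is a function of $\Delta(\sigma)$. Applying this to $\sigma$ and to $\Delta(\sigma)$ gives (\ref{nevo}).

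(b) Coning commutes with $\Sigma$ and $\Delta$, so it suffices to treat $d=2$. Three generic linear forms span a space with basis $g_1,\ a-g_2,\ b-g_3$, where the $g_i$ lie in $V$. Thus for any $\sigma$, formula (\ref{p}) gives
\begin{equation}\label{p33}
p_{3,3}(\Sigma(\sigma))=\dim\big(K\{\sigma\}/(g_1,\ g_2g_3,\ g_4g_5)\big)_3
\end{equation}
with generic $g_1,\dots,g_5\in V$.

The $2$-skeleton of the simplex on ten vertices is shifted, so it satisfies (\ref{nevo}). Split its vertices into two $5$-sets $Y_1,Y_2$. Let $\sigma$ be obtained by a stellar subdivision of every triangle contained in neither $Y_1$ nor $Y_2$.

Let $I$ be either $(g_1,g_2)$ or $(g_1,g_2g_3,g_4g_5)$. If $v$ is the new vertex in a triangle $T$, the three triangles at $v$ span $e_v\wedge\bigwedge^2K^T$. The restrictions of $g_1,g_2,g_3$ to $T$ form a basis of $K^T$, and $I$ contains $g_1$ and $g_2g_3$. So these three triangles vanish in $K\{\sigma\}/I$. In degree $3$ we may therefore replace $\sigma$ by the disjoint union of the $2$-skeleta on $Y_1$ and $Y_2$. As $I$ is generated in degrees below $3$, it follows that
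$$(K\{\sigma\}/I)_3\cong\big(\textstyle\bigwedge K^{Y_1}/I\big)_3\oplus\big(\bigwedge K^{Y_2}/I\big)_3.$$
The vectors $g_1,\dots,g_5$ restrict to a basis of each $K^{Y_i}$. So each summand has dimension $1$ for the first choice of $I$, and $0$ for the second. This gives $q_{2,3}(\sigma)=2$ and $p_{3,3}(\Sigma(\sigma))=0$.

Since $\Delta(\sigma)$ is shifted, its two triangles avoiding $\{1,2\}$ are $\{3,4,5\}$ and $\{3,4,6\}$. Hence it contains every $3$-subset of $[6]$ which does not contain $\{5,6\}$. By (\ref{p33}),
$$p_{3,3}(\Sigma(\Delta(\sigma)))\ge\dim\big(\textstyle\bigwedge K^6/(g_1,\ e_5e_6,\ g_2g_3,\ g_4g_5)\big)_3\ge10-3\cdot3=1,$$
because a decomposable $2$-vector generates at most three dimensions of $\bigwedge^3K^5$. So $\sigma$ violates (\ref{nevo}).
\end{proof}

\begin{rem}
The exterior algebra is essential here: the join inequality in (\ref{murai}) is false for symmetric shifting $\Delta^s$ in characteristic $0$. Recall from \cite{K} that $\Delta^s(\Gamma)$ is shifted and has the $f$-vector and Betti numbers of $\Gamma$. By its definition, the number of its edges disjoint from $[k]$ is the dimension in degree $2$ of the Stanley--Reisner ring of $\Gamma$ modulo $k+1$ generic linear forms. The following count of quadrics is of the kind used for the rigidity of graph joins \cite{SY}.

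Let $\tau$ consist of seven points, and let $\gamma$ be a graph with $8$ vertices and $12$ edges. Modulo seven generic linear forms, the variables of $\gamma*\tau$ become a basis $x_1,\dots,x_8$ of a space $U$ and a generic basis $y_1,\dots,y_7$ of a generic hyperplane $H\subset U$. The non-edges of $\gamma$ span a $16$-dimensional space $A\subset\Sym^2U$, and those of $\tau$ span a $21$-dimensional space $B\subset\Sym^2H$.

After rescaling the $x_i$, the space $\Sym^2H$ is the kernel of the map $x_ix_j\mapsto x_i+x_j$. So $\dim(A\cap\Sym^2H)=16-\rho$, where $\rho\le8$ is the rank of the unsigned incidence matrix of the complement of $\gamma$. The space $B$ consists of the quadrics vanishing at seven generic points of $H^*$, and so $\dim(A\cap B)=9-\rho$. Hence the number of edges of $\Delta^s(\gamma*\tau)$ disjoint from $[6]$ is
$$36-16-21+(9-\rho)=8-\rho.$$

Let $\sigma$ be the disjoint union of two complete graphs on four vertices. Its complement is connected and bipartite, so $\rho=7$. The graph $\Delta^s(\sigma)$ is shifted and disconnected, so it has an isolated vertex. Its complement is then connected and contains a triangle, so $\rho=8$. Both joins have $68$ edges, and for $S=\{6,15\}$ we obtain
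$$m_{\preceq S}(\Delta^s(\sigma*\tau))=67<68=m_{\preceq S}\big(\Delta^s(\Delta^s(\sigma)*\Delta^s(\tau))\big).$$
We do not know whether the symmetric inequality holds for suspensions.
\end{rem}

\end{document}
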